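# Half-space polynuclear growth and the half-space KPZ fixed point: classification of stationary measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the stationary and jointly stationary measures of half-space polynuclear growth (PNG) at every boundary rate, and of the half-space KPZ fixed point at every boundary parameter. They are exactly the mixtures of the finite-parameter laws of the corresponding horizon. No slope or moment condition is imposed. This proves a conjecture of Chen for PNG and confirms an expectation of Dauvergne and Zhang for the fixed point. In both models we prove an almost sure one force–one solution principle, and we give a necessary and sufficient condition on the initial profile for convergence to equilibrium. Finally, we strengthen the KPZ scaling limit of PNG to joint convergence of the passage field and its Busemann functions.

## 1. Introduction

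### 1.1. Overview

For full-space growth models, stationary measures are closely tied to Busemann functions. A recentered solution started in the remote past forgets its initial profile except for its slope. This one force–one solution principle was proved for Poisson last passage by Cator and Pimentel [CP], for a forced Burgers equation by Bakhtin, Cator, and Khanin [BCK], and for the directed landscape by Busani, Seppäläinen, and Sorensen [BSS].

In half-space, Barraquand and Corwin [BC] constructed stationary measures for several models and conjectured that their list was complete. Dauvergne and Zhang [DZ] constructed the half-space directed landscape and its stationary horizon. After their Theorem 1.11 they state the expectation that stationarity and slopes determine the horizon, and that it has a Busemann description. Chen [C] constructed the horizon of half-space PNG and proved separately that the horizon and the passage field converge to those of [DZ]. Completeness of the PNG family is conjectured in [C, Remark 1.8].

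The closest earlier work is that of Das, Sorensen, and Yang [DSY], who classified the extremal invariant and jointly invariant measures of half-space geometric last-passage percolation. Their Theorem 1.12 gives almost sure convergence from profiles with an asymptotic slope above the minimal one, and convergence in probability in the minimal case. That case relies on exact formulas and a Gibbsian line ensemble. To our knowledge, no classification was known for half-space PNG or for the half-space KPZ fixed point.

We prove the classification for both models by one argument, and we determine the basins of attraction exactly. The line-ensemble analysis is replaced by a rigidity estimate: two ordered profiles that produce nearly the same mean growth at the wall are nearly equal.

### 1.2. Model and setting

We write points of $[0,\infty)\times\mathbb R$ as $p=(x,t)$ and call $\{x=0\}$ the wall. Throughout, $\mathcal L(y,s;x,t)$, $s<t$, denotes either of the following fields.

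**PNG with rate $c\ge0$.** Take independent Poisson atoms of intensity $2$ in the bulk and rate $c$ on the wall. Then $\mathcal L(y,s;x,t)$ is the largest number of atoms with times in $(s,t]$ on a $1$-Lipschitz path in $[0,\infty)$ from $(y,s)$ to $(x,t)$. It is $-\infty$ if there is no such path. The state space $\mathcal U$ consists of all upper-semicontinuous $f:[0,\infty)\to\mathbb Z\cup\{-\infty\}$ with $f\not\equiv-\infty$.

**The landscape with parameter $\rho\in[-\infty,\infty)$.** Here $\mathcal L=\mathcal L^\rho$ is the half-space directed landscape of [DZ]. The space $\mathcal U$ consists of all upper-semicontinuous $f:[0,\infty)\to\mathbb R\cup\{-\infty\}$ with $f\not\equiv-\infty$ and $\limsup_{y\to\infty}f(y)/y^2\le0$. By (2.3) below, the growth condition holds exactly when the evolution never blows up.

The evolution from $f\in\mathcal U$ at time $s$ is
$$h_s^f(x,t)=\sup_{y\ge0}\{f(y)+\mathcal L(y,s;x,t)\},\qquad h^f:=h^f_0 .$$
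In the second case this is the half-space KPZ fixed point. A *maximizer* is a point $y$ attaining a finite supremum. Put $\operatorname{Rec}f=f-f(0)$ and $\mathcal U_0=\{f\in\mathcal U:f(0)=0\}$. Profiles carry the local hypograph topology.

**Definition 1.1.** A law $\boldsymbol\nu$ on $\mathcal U_0^k$ is *jointly stationary* if, for $(H_i)_{i\le k}\sim\boldsymbol\nu$ independent of $\mathcal L$, the vector $(\operatorname{Rec}h^{H_i}(\cdot,t))_{i\le k}$ has law $\boldsymbol\nu$ for every $t>0$. For $k=1$ we say *stationary*.

### 1.3. Stationary measures

With $r_c=c\vee1$, define

| | $m_*$ | $v(m)$ |
|---|---|---|
| PNG | $r_c-r_c^{-1}$ | $\sqrt{m^2+4}$ |
| landscape | $2\rho\vee0$ | $m^2/4$ |

and put $\xi(m)=v'(m)$. For $m\ge m_*$, let $\nu_m$ be the law of
$$H^m(x)=S_2(x)+\Big(\sup_{[0,x]}(S_1-S_2)-Y\Big)_+ , \tag{1.1}$$
where $S_1,S_2,Y$ are independent and are chosen as follows.

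- For PNG, write $m=g-g^{-1}$ with $g\ge r_c$. The processes $S_1,S_2$ are Poisson walks with up/down rates $(g,g^{-1})$ and $(g^{-1},g)$, and $\mathbb P(Y\ge n)=(c/g)^n$. We take the upper-semicontinuous version of (1.1).
- For the landscape, $S_1,S_2$ are Brownian motions of variance $2$ and drifts $m,-m$, and $Y$ is exponential of rate $m/2-\rho$.

In particular, $Y=\infty$ if $g=c$ or $m=2\rho$, and $Y=0$ if $c=0$ or $\rho=-\infty$.

The *horizon* is a coupling $(H^m)_{m\ge m_*}$ with two properties. Each law $\nu_{\boldsymbol m}=\operatorname{Law}(H^{m_1},\dots,H^{m_k})$ is jointly stationary, and $H^{m'}-H^m$ is almost surely nondecreasing for $m<m'$. See [C, Theorems 1.7 and 1.9] and [DZ, Theorem 1.11 and Proposition 2.18]. For PNG, the monotonicity is stated there for right-continuous versions. It is preserved on replacing each value $f(x)$ by $f(x-)\vee f(x)$.

**Theorem 1.2 (Classification).** *In either model, a law $\boldsymbol\nu$ on $\mathcal U_0^k$ is jointly stationary if and only if*
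$$\boldsymbol\nu=\int\nu_{\boldsymbol m}\,\pi(d\boldsymbol m)$$
*for a probability measure $\pi$ on $[m_*,\infty)^k$. The measure $\pi$ is unique. Hence the extremal jointly stationary laws are exactly the $\nu_{\boldsymbol m}$.*

For PNG, this is the full conjecture of [C, Remark 1.8].

### 1.4. Basins of attraction

For $f\in\mathcal U$ and $m\ge m_*$, put
$$\sigma_f(x)=\max\Big\{m_*,\ \frac1x\sup_{[0,x]}f\Big\},\qquad \mathcal D_m=\Big\{f\in\mathcal U:\lim_{x\to\infty}\sigma_f(x)=m\Big\}.$$

**Theorem 1.3 (One force–one solution).** *In either model, for each $m\ge m_*$ there is a profile $B^m$, measurable with respect to $\mathcal L$ before time $0$, with the following properties.*

1. *Almost surely, for all $f\in\mathcal D_m$, $\operatorname{Rec}h^f_{-t}(\cdot,0)\to B^m$ locally uniformly as $t\to\infty$. For PNG, the two sides agree on each compact interval for all large $t$.*
2. *Almost surely, the same holds for $\operatorname{Rec}\mathcal L(y_t,-t;\cdot,0)$ whenever $\max\{y_t/t,\xi(m_*)\}\to\xi(m)$.*
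3. *$(B^{m_1},\dots,B^{m_k})\sim\nu_{\boldsymbol m}$ for every finite list.*

Thus the horizon is a Busemann process. The null set may depend on $m$; we do not study exceptional parameters.

**Theorem 1.4 (Exact basins).** *In either model, let $f\in\mathcal U$. Then $\operatorname{Rec}h^f(\cdot,t)$ converges in law as $t\to\infty$, in the space of upper-semicontinuous functions $[0,\infty)\to[-\infty,\infty)$, if and only if $f\in\mathcal D_m$ for some $m\ge m_*$. In that case the limit is $\nu_m$.*

For example, take $m>m_*$ and let $f(y)=\lfloor my\rfloor$ on a set $S$ and $f=-\infty$ elsewhere. The law converges to $\nu_m$ when $S=\{n^2:n\in\mathbb N\}$, and has no limit when $S=\{2^n:n\in\mathbb N\}$.

### 1.5. KPZ universality

Consider PNG with $c_\varepsilon=e^{\rho\sqrt\varepsilon}$, or with a fixed rate in $[0,1)$ if $\rho=-\infty$. Put
$$L_\varepsilon(y,s;x,t)=\varepsilon^{1/2}\mathcal L(\varepsilon^{-1}y,\varepsilon^{-3/2}s;\varepsilon^{-1}x,\varepsilon^{-3/2}t)-2\varepsilon^{-1}(t-s).$$
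For $m\ge2\rho\vee0$, let $H^m_\varepsilon(x)=\varepsilon^{1/2}H(x/\varepsilon)$, where $H$ is the PNG profile (1.1) with $g=e^{m\sqrt\varepsilon/2}$. Theorems 1.13, 1.10, and 1.11 of [C], the last applied to flat data, give respectively
$$L_\varepsilon\Rightarrow\mathcal L^\rho,\qquad H^m_\varepsilon\Rightarrow H^m,\qquad \sup_yL_\varepsilon(y,0;x,t)\Rightarrow\sup_y\mathcal L^\rho(y,0;x,t). \tag{1.2}$$
The first two limits are locally uniform, in the interpolation convention of [C].

Let $B^m_t$ be the landscape profile of Theorem 1.3 with time $0$ replaced by $t$. Let $B^m_{\varepsilon,t}$ be the PNG profile with $g=e^{m\sqrt\varepsilon/2}$ at time $\varepsilon^{-3/2}t$, rescaled in the same way as $H_\varepsilon^m$. It is a function of the same atoms as $L_\varepsilon$.

**Theorem 1.5 (Joint scaling limit).** *For all $m_1,\dots,m_k\ge2\rho\vee0$ and $t_1,\dots,t_k\in\mathbb R$,*
$$(L_\varepsilon,B^{m_1}_{\varepsilon,t_1},\dots,B^{m_k}_{\varepsilon,t_k})\Rightarrow(\mathcal L^\rho,B^{m_1}_{t_1},\dots,B^{m_k}_{t_k})$$
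*locally uniformly.*

The landscape limit and the finite-parameter horizon limit of [C] are marginals of this statement.

### 1.6. Proof strategy and organization

Section 2 computes the growth rates of the stationary solutions and uses them to locate maximizers. Section 3 proves the rigidity estimate. It is in the spirit of Liggett's coupling arguments [L], in which discrepancies that can be destroyed are incompatible with stationarity.

Section 4 proves Theorems 1.2–1.4. We trap a solution between two stationary ones, following [CP, BSS]. At the minimal parameter we use the narrow wedge as the lower comparison, as in [DSY], and rigidity identifies its limit. A further comparison along the wall shows that every stationary law has a finite growth rate, which places it in the basins $\mathcal D_m$. Section 5 proves Theorem 1.5.

## 2. Passage estimates

Both fields satisfy the metric composition law; for the landscape this is [DZ, Proposition 1.7]. The PNG field has independent increments over disjoint time intervals, and its law is invariant under time shifts. On a fixed time interval its law is also invariant under time reversal. The landscape inherits these properties from (1.2). By time shifts, almost sure statements about $h^f_{-t}(\cdot,0)$ give statements in probability about $h^f(\cdot,t)$.

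We quote three estimates. For PNG, let $\mathcal L^\circ$ ignore the wall atoms, and let $L^{\rm full}$ be the full-space field obtained by extending the bulk atoms to the plane. By [C, Lemmas 3.12 and 3.14], for $T,a\ge1$ and $y\le t-s$,
$$\mathbb P\big(\mathcal L^\circ(0,0;0,T)\le2T-aT^{1/3}\big)\le Ce^{-c_0a^3}, \tag{2.1}$$
$$\mathcal L(y,s;0,t)\ge L^{\rm full}(y,s;0,t)-L^{\rm full}(0,s;0,t)+\mathcal L^\circ(0,s;0,t). \tag{2.2}$$
For the landscape, [DZ, Theorem 1.6] gives for each $b>0$ a random $\mathsf M$ with $\mathbb P(\mathsf M>a)\le2e^{-c_0a^{3/2}}$ such that
$$\big|\mathcal L^\rho(z)+(x-y)^2/\tau\big|\le\mathsf M\,\tau^{1/3}\log^2(2\|z\|_2/\tau) \tag{2.3}$$
for all $z=(y,s;x,s+\tau)$ with $\tau\le b$. It follows that landscape evolutions are continuous, remain in $\mathcal U$, and have maximizers. For PNG, maximizers of finite heights exist by upper semicontinuity and finite speed.

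### 2.1. Crossing inequalities

Write $(x,t)\preceq(x',t')$ if either $t=t'$ and $x\le x'$, or $x=x'=0$ and $t\le t'$.

**Lemma 2.1.** *Let $f,\phi\in\mathcal U$ be started at time $s$.*

1. *If $p\preceq q$ and some maximizer of $h_s^\phi(q)$ is at most some maximizer of $h_s^f(p)$, then $h_s^f(p)+h_s^\phi(q)\le h_s^f(q)+h_s^\phi(p)$.*
2. *Suppose both evolutions are finite on $[0,R]\times\{t\}$. If some maximizer of $h_s^\phi(R,t)$ is at most some maximizer of $h_s^f(0,t)$, then $h_s^f(\cdot,t)-h_s^\phi(\cdot,t)$ is nondecreasing on $[0,R]$.*
3. *The difference $h_s^f(\cdot,t)-\mathcal L(0,s;\cdot,t)$ is nondecreasing on every interval $[0,R]$ on which both terms are finite.*

*Proof.* For $y\le y'$ and $p\preceq q$, PNG paths from $(y,s)$ to $q$ and from $(y',s)$ to $p$ must meet. Exchanging their continuations gives
$$\mathcal L(y,s;q)+\mathcal L(y',s;p)\le\mathcal L(y,s;p)+\mathcal L(y',s;q).$$
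This passes to the landscape by (1.2). Adding $\phi(y)+f(y')$ proves (1).

When $f=\phi$, the resulting inequalities are equalities, so $y$ is also a maximizer for $p$ and $y'$ for $q$. Hence, in (2), every $x\le R$ has a $\phi$-maximizer at most the given one for $R$, and an $f$-maximizer at least the given one for $0$. Now (1) gives (2). Part (3) is the case where $\phi$ is the narrow wedge at $0$. ∎

### 2.2. Lower bounds

**Lemma 2.2.** *The mean $\mathbb E[\mathcal L(0,0;0,t)_-]$ is finite and is $o(t)$. Almost surely, the following hold as $t\to\infty$.*

1. *For all $m\ge0$, all $p$, and all $y_t\ge0$ with $y_t/t\to\xi(m)$,*
$$\mathcal L(y_t,-t;p)\ge(v(m)-m\xi(m))t-o(t).$$
2. *For all $R,\delta>0$, we have $\mathcal L(y,-t;x,-t+r)\ge-\delta y-o(t)$, uniformly over $1\le r\le R$ and $x,y\ge0$ with $|x-y|\le r$.*

*Proof.* For PNG, finite passage values are nonnegative, so only (1) needs proof. By monotonicity we may take $p=(0,-k)$ with $k\in\mathbb N$. The law of large numbers for increasing subsequences (see [AD]), with monotonicity in the endpoints, gives
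$$L^{\rm full}(y,-t;p)=2\sqrt{t^2-y^2}+o(t)$$
almost surely, uniformly for $y/t$ in compact subsets of $[0,1)$. By (2.1), superadditivity, and the strong law over long blocks, $\mathcal L^\circ(0,-t;p)\ge2t-o(t)$. Apply (2.2), noting that $2\sqrt{1-\xi(m)^2}=v(m)-m\xi(m)$.

For the landscape, (2) and finiteness of the mean follow from (2.3). Deleting wall atoms and taking a joint subsequential limit in (1.2) gives a coupling with $\mathcal L^\rho\ge\mathcal L^{-\infty}$. The field $\mathcal L^{-\infty}$ is invariant under $1{:}2{:}3$ scaling [DZ, Section 1.1.2]. Rescaling (2.3) with $b=1$ therefore gives, for $j\ge1$ and $2^{j-1}\le\tau\le2^j$,
$$\mathcal L^\rho(z)\ge-(x-y)^2/\tau-\mathsf M_j\tau^{1/3}\log^2(4\|z\|_2), \tag{2.4}$$
where each $\mathsf M_j$ has the tail of $\mathsf M$. Taking means proves the first assertion. By Borel–Cantelli, $\mathsf M_j=O(j)$ almost surely. This proves (1), since $v(m)-m\xi(m)=-\xi(m)^2$. ∎

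### 2.3. Growth of stationary profiles

**Lemma 2.3.** *Let $m\ge m_*$. Put $\mu=m$ if $m>m_*$, and $\mu=-m_*$ if $m=m_*$.*

1. *For each $\delta>0$, the variable $\sup_y\{|H^m(y)-\mu y|-\delta y\}$ is integrable. In particular, $H^m\in\mathcal D_m$ almost surely.*
2. *For each $x>0$, $H^m(x)\to\infty$ in probability as $m\to\infty$.*
3. *For $H^m$ independent of $\mathcal L$, we have $\mathbb E\,h^{H^m}(0,t)=v(m)t$.*

*Proof.* By (1.1),
$$|H^m(y)-\mu y|\le1+Y\mathbf 1_{\{Y<\infty\}}+3\max_i\sup_{[0,y]}|S_i-\mathbb ES_i|.$$
The exponential maximal inequality gives (1). The bound $H^m\ge S_1-Y$ gives (2).

For (3), put $\alpha(t)=\mathbb E\,h^{H^m}(0,t)\in(-\infty,\infty]$. Stationarity makes $\alpha$ additive.

*PNG.* Let $N$ count the jumps of $S_1,S_2$ in $(0,t]$ and the atoms in the backward cone of $(0,t)$. Then $0\le h^{H^m}(0,t)\le N$. As $t\downarrow0$, the event that $N\ge2$ or that a bulk atom is present contributes $O(t^2)$ to $\alpha(t)$. Otherwise the height is one in exactly three cases: a wall atom, an up-jump of $S_2$, or an up-jump of $S_1$ with $Y=0$. Their total rate is
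$$c+g^{-1}+g(1-c/g)=g+g^{-1}=v(m).$$
Hence $\alpha(t)=\lim_nn\,\alpha(t/n)=v(m)t$.

*Landscape.* By the PNG case, $X_\varepsilon=\sup_y\{H^m_\varepsilon(y)+L_\varepsilon(y,0;0,t)\}$ satisfies
$$\mathbb EX_\varepsilon=\varepsilon^{-1}\big(2\cosh(m\sqrt\varepsilon/2)-2\big)t\longrightarrow m^2t/4. \tag{2.5}$$
Its negative parts are uniformly integrable by (2.1). In a Skorokhod coupling for (1.2), $\liminf X_\varepsilon\ge h^{H^m}(0,t)$. Fatou's lemma gives $\alpha(t)\le v(m)t$.

If $m>m_*$, testing at $y=\xi(m)t$ and using (1) and (2.4) gives $\alpha(t)\ge v(m)t-o(t)$. Additivity then gives equality.

Finally, let $m_j\downarrow m_*$. The horizon is ordered, and $H^{m_j}(x)\Rightarrow H^{m_*}(x)$ by (1.1). Hence $H^{m_j}\downarrow H^{m_*}$ locally uniformly, almost surely. By (2.3), the maximizers at $(0,t)$ stay in a compact set, so the heights converge. Dominated convergence proves (3) at $m_*$. ∎

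The wall constant in the next lemma goes back to Baik and Rains [BR] for PNG. We give a proof that covers both models.

**Lemma 2.4.** *Put $w(t)=\mathbb E\,\mathcal L(0,0;0,t)$. Then $w(t)/t\to v(m_*)$. Almost surely, for all $y$ and $p$,*
$$\mathcal L(y,-t;p)\ge v(m_*)t-o(t).$$

*Proof.* Lemma 2.3(3) gives $w(t)\le v(m_*)t$. If $m_*=0$, the matching lower bound follows from Lemma 2.2 with $m=0$.

Suppose $m_*>0$. Take $H,H'\sim\nu_{m_*}$ with $H,H',\mathcal L$ independent, and put
$$\widetilde H=\operatorname{Rec}\sup_x\{H'(x)+\mathcal L(\cdot,0;x,t)\}.$$
By time reversal, $\widetilde H\sim\nu_{m_*}$. Lemma 2.1(3) for the reversed field gives $\mathcal L(y,0;0,t)-\mathcal L(0,0;0,t)\le\widetilde H(y)$. Therefore
$$v(m_*)t=\mathbb E\,h^H(0,t)\le w(t)+\mathbb E\sup H+\mathbb E\sup\widetilde H.$$
Both suprema are integrable by Lemma 2.3(1), and their laws do not depend on $t$. This proves the first claim.

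For the second, fix an integer $T$ and let $n=\lfloor(t-y-1)/T\rfloor$. Pass from $(y,-t)$ to $(0,-nT)$, then along the wall in blocks of length $T$ to a fixed point from which $p$ is reachable. Lemma 2.2(2) and the strong law give the lower bound $tw(T)/T-o(t)$. Let $T\to\infty$. ∎

### 2.4. Eternal solutions and localization

Fix a countable dense set $Q\subset[m_*,\infty)$ containing $m_*$ and any prescribed finite list of parameters.

**Proposition 2.5.** *On an extension of the probability space there are finite fields $u^m$, $m\in Q$, with $u^m(0,0)=0$, such that $u^m(\cdot,t)$ is the evolution of $u^m(\cdot,s)$ for all $s<t$. For each $t$, the family $(\operatorname{Rec}u^m(\cdot,t))_{m\in Q}$ has the law of the horizon. This family, together with $\mathcal L$ before time $t$, is independent of $\mathcal L$ after time $t$. Almost surely, for $m\in Q\setminus\{m_*\}$ and $\delta>0$,*
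$$\sup_y\big\{|u^m(y,-t)+v(m)t-my|-\delta y\big\}\le o(t). \tag{2.6}$$

*Proof.* Start an independent horizon at time $-n$. Record $\mathcal L$ after time $-n$ and the recentered profiles at integer times. By joint stationarity, these laws are consistent in $n$. Kolmogorov's theorem gives the profiles at all integer times, and the evolution supplies the additive constants and the remaining times.

Let $m>m_*$. Lemma 2.3(1) and Borel–Cantelli give
$$\sup_y\{|\operatorname{Rec}u^m(y,-n)-my|-\delta y\}=o(n).$$
By Birkhoff's theorem and Lemma 2.3(3), $-u^m(0,-n)/n$ converges to a limit $V$ with mean $v(m)$. On the other hand,
$$0=u^m(0,0)\ge u^m(\xi(m)n,-n)+\mathcal L(\xi(m)n,-n;0,0),$$
so Lemma 2.2(1) gives $V\ge v(m)$. Thus $V=v(m)$, which proves (2.6) at integer times. For real $t$, compare with an earlier and a later integer time, each at distance between $1$ and $2$, using Lemma 2.2(2) with $x=y$. ∎

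**Lemma 2.6.** *Almost surely, for all $m\ge m_*$ and all $p$,*
$$\sup_y\{my+\mathcal L(y,-t;p)\}\le v(m)t+o(t). \tag{2.7}$$
*For each $\theta>0$ there is a deterministic $\delta=\delta(m,\theta)>0$ such that*
$$\sup_{y\ge(\xi(m)+\theta)t}\{(m+\delta)y+\mathcal L(y,-t;p)\}\le(v(m)-\delta)t+o(t). \tag{2.8}$$
*If $m>m_*$, then (2.8) also holds with the supremum over $y\le(\xi(m)-\theta)t$.*

*Proof.* For $m'\in Q$ with $m'>m$, (2.6) gives
$$\mathcal L(y,-t;p)\le u^{m'}(p)-u^{m'}(y,-t)\le v(m')t-my+o(t).$$
Letting $m'\downarrow m$ proves (2.7).

Since $\xi=v'$, we can choose $m'>m$ with $v(m')-(m'-m)(\xi(m)+\theta)<v(m)$. Then (2.7) at $m'$ gives (2.8) for small $\delta$. For the last claim, use instead $m'\in(m_*,m)$ with $v(m')+(m-m')(\xi(m)-\theta)<v(m)$. ∎

**Lemma 2.7 (Localization).** *Almost surely, the following holds for every $p$. Let $Z_t$ be any maximizer of $h^f_{-t}(p)$, where either $f\in\mathcal D_m$, or $f=u^m(\cdot,-t)$ with $m\in Q\setminus\{m_*\}$. Then $\limsup Z_t/t\le\xi(m)$. If $m>m_*$, then $Z_t/t\to\xi(m)$.*

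*Proof.* In the second case, add the constant $v(m)t$ to $f$. By (2.8), it suffices to check that
$$\sup_y\{f(y)-(m+\delta)y\}\le o(t)\ \text{ for all }\delta>0,\qquad h^f_{-t}(p)\ge v(m)t-o(t).$$
In the second case, the first bound is (2.6), and the second holds because the height equals $u^m(p)+v(m)t$.

For $f\in\mathcal D_m$, the first bound is immediate. If $m=m_*$, the second follows from Lemma 2.4 at a point where $f$ is finite. If $m>m_*$, let $y_t$ maximize $f$ on $[0,\xi(m)t]$. Then $f(y_t)=m\xi(m)t+o(t)$, and the first bound forces $y_t/t\to\xi(m)$. Lemma 2.2(1) gives the second bound. ∎

## 3. Rigidity at the wall

We first show that, with positive probability, the environment favors a prescribed starting point over all points of a given interval at the wall. On that event, a difference between two ordered profiles is transmitted to the wall.

### 3.1. Favoring a distant starting point

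**Lemma 3.1.** *For all $R,K>0$ there is $T>0$ such that the event*
$$A=\Big\{\mathcal L(R+1,0;0,T)\ge K+\sup_{y\le R}\mathcal L(y,0;0,T)\Big\}$$
*has positive probability.*

*Proof.* For PNG, take $T=R+2$. With positive probability, the backward cone of $(0,T)$ contains exactly $\lceil K\rceil$ atoms, and they form a causal chain within distance $1/10$ of $(R+1,1/2)$. A path from $(R+1,0)$ collects all of them. No path from $[0,R]\times\{0\}$ reaches any of them. Hence $A$ occurs.

For the landscape, we compare with PNG at a more attractive wall.

*Step 1: a pathwise comparison.* Put $b=R+1$ and fix $\rho'>\rho\vee0$. Couple PNG environments with wall rates $0\le c_\varepsilon\le c'_\varepsilon=e^{\rho'\sqrt\varepsilon}$ by thinning, keeping the same bulk atoms. Denote the rescaled fields by $L^\circ_\varepsilon\le L_\varepsilon\le L'_\varepsilon$.

Let $H_\varepsilon$ be an independent rescaled stationary profile for the rate $c'_\varepsilon$, with $g=c'_\varepsilon$. It converges to a Brownian motion $\beta$ of variance $2$ and drift $-2\rho'$. Let $h'$ and $h^\circ$ be its evolutions at time $T$ under $L'_\varepsilon$ and $L^\circ_\varepsilon$. We claim that, for small $\varepsilon$, on the event $\{h'(b)>h^\circ(b)\}$,
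$$L_\varepsilon(0,0;b,T)-L_\varepsilon(0,0;x,T)\ge h'(b)-h'(x),\qquad 0\le x\le b. \tag{3.1}$$

On this event, an optimal path $\gamma$ for $h'(b)$ collects a wall atom. Let $r$ be its last time on the wall. An optimal path $\gamma_x$ for $L_\varepsilon(0,0;x,T)$ meets $\gamma$ at some time $r'\in[r,T]$. Exchange their portions on $(r',T]$. The portion of $\gamma$ contains no wall atom, so it has the same weight in both environments. The portion of $\gamma_x$ can only gain weight when the wall rate increases. This proves (3.1).

*Step 2: the comparison event is likely.* We have
$$h'(b)\ge L'_\varepsilon(0,0;b,T),\qquad h^\circ(b)\le\sup H_\varepsilon+\sup_yL^\circ_\varepsilon(y,0;b,T).$$
The variables $\sup H_\varepsilon$ are tight, because $\mathbb P(\sup H_\varepsilon\ge n\sqrt\varepsilon)=(c'_\varepsilon)^{-2n}$. By (1.2), the other two terms converge in law to $\mathcal L^{\rho'}(0,0;b,T)$ and $\sup_y\mathcal L^{-\infty}(y,0;b,T)$. As $T\to\infty$, the first is at least $(\rho')^2T-o(T)$ in probability, by Lemma 2.4. The second is at most $o(T)$ in probability, by (2.7) with $m=0$. Hence
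$$\eta(T):=\limsup_{\varepsilon\downarrow0}\mathbb P\big(h'(b)=h^\circ(b)\big)\longrightarrow0.$$

*Step 3: passage to the limit.* By stationarity, $\operatorname{Rec}h'$ has the law of $H_\varepsilon$. Thus (3.1) and the portmanteau theorem give
$$\mathbb P\Big(\mathcal L^\rho(0,0;b,T)\ge K+\sup_{x\le R}\mathcal L^\rho(0,0;x,T)\Big)\ge\mathbb P\Big(\beta(b)>K+\sup_{[0,R]}\beta\Big)-\eta(T).$$
The right side is positive for large $T$. By time reversal, the left side equals $\mathbb P(A)$. ∎

### 3.2. The rigidity estimate

**Proposition 3.2.** *Let $m\ge m_*$ and $R,\eta>0$. There are $T,C<\infty$ with the following property. Suppose that $H\sim\nu_m$, that $G$ is a random element of $\mathcal U_0$, and that $(G,H)$ is independent of $\mathcal L$ after time $0$. If $G-H$ is almost surely nondecreasing, or almost surely nonincreasing, then*
$$\mathbb E\Big[1\wedge\sup_{[0,R]}|G-H|\Big]\le\eta+C\,\big|\mathbb E\,h^G(0,T)-v(m)T\big|.$$

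*Proof.* Choose $K$ such that $F=\{\sup_{[0,R]}H\le H(R+1)+K-1\}$ has probability at least $1-\eta$. Take $T$ and $A$ from Lemma 3.1. On $F\cap A$,
$$\sup_{y\le R}\{H(y)+\mathcal L(y,0;0,T)\}\le h^H(0,T)-1.$$
Put $d=|G(R)-H(R)|=\sup_{[0,R]}|G-H|$. On $F\cap A$ there are two cases.

- If $G-H$ is nondecreasing, every maximizer of $h^H(0,T)$ exceeds $R$, so $h^G(0,T)\ge h^H(0,T)+d$.
- If $G-H$ is nonincreasing, splitting the supremum at $R$ gives $h^G(0,T)\le h^H(0,T)-(1\wedge d)$.

In either case $h^G(0,T)-h^H(0,T)$ has a fixed sign on the whole probability space, and its absolute value is at least $(1\wedge d)\mathbf 1_F\mathbf 1_A$. The event $A$ is independent of $(G,H)$. Taking means and using Lemma 2.3(3) proves the claim with $C=1/\mathbb P(A)$. ∎

## 4. Stationary measures and basins of attraction

We first prove convergence from $\mathcal D_m$. We then analyze profiles lying in no basin, and show that they neither converge nor occur under a stationary law.

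### 4.1. One force–one solution

*Proof of Theorem 1.3.* Put $B^m=u^m(\cdot,0)$ for $m\in Q$.

*Step 1: continuity in the parameter.* Apply Proposition 3.2 with $H=B^m$ and $G=B^{m'}$. The mean difference is $|v(m')-v(m)|T$. Hence $B^{m'}\to B^m$ locally uniformly in probability as $m'\to m$ in $Q$. The convergence is monotone from each side, so it holds almost surely.

*Step 2: the wedge.* Put $G_t=\operatorname{Rec}\mathcal L(0,-t;\cdot,0)$. By Lemma 2.1(3), $G_t-B^{m_*}$ is nonincreasing in space and $G_t\le G_{t'}$ for $t<t'$. Consequently,
$$\mathbb E\,h^{G_t}(0,T)=w(t+T)-w(t)$$
is nondecreasing in $t$. By Lemma 2.4, its limit is $v(m_*)T$. Proposition 3.2 and monotonicity give $G_t\uparrow B^{m_*}$ locally uniformly, almost surely.

*Step 3: trapping.* Fix $R$ and $f\in\mathcal D_m$. For large $t$, the profile $h^f_{-t}(\cdot,0)$ is finite on $[0,R]$. If $m>m_*$, choose $m_*<m^-<m<m^+$ in $Q$. Apply Lemma 2.7 at $(0,0)$ and $(R,0)$, and then Lemma 2.1(2). For all large $t$,
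$$B^{m^-}\le\operatorname{Rec}h^f_{-t}(\cdot,0)\le B^{m^+}\quad\text{on }[0,R].$$
If $m=m_*$, the upper bound is unchanged, and Lemma 2.1(3) supplies the lower bound $G_t$. Steps 1 and 2 now give convergence. None of the exceptional events depends on $f$. For PNG, the profiles are integer-valued, so uniform convergence means eventual equality.

This proves (1). The same argument proves (2), since the narrow wedge at $y_t$ has the single maximizer $y_t$. As a limit from a deterministic profile, $B^m$ is measurable with respect to the past of $\mathcal L$ and does not depend on $Q$. Proposition 2.5 gives (3). ∎

### 4.2. Profiles outside the basins

For $f\in\mathcal U$, put
$$\bar m=\limsup_{x\to\infty}\sigma_f(x)=\max\Big\{m_*,\ \limsup_{y\to\infty}f(y)/y\Big\}\in[m_*,\infty].$$
If $\bar m=m_*$, then $f\in\mathcal D_{m_*}$.

**Lemma 4.1.** *Let $f\in\mathcal U$ be deterministic, with $\bar m>m_*$.*

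1. *For each $m\in Q\cap(m_*,\bar m)$ there are deterministic integers $t_j\to\infty$ with the following property. Almost surely, for every $R$ and all large $j$,*
$$h^f_{-t_j}(0,0)\ge v(m)t_j,\qquad\operatorname{Rec}h^f_{-t_j}(\cdot,0)\ge B^m\ \text{ on }[0,R].$$
2. *If $\bar m<\infty$ and $f\notin\mathcal D_{\bar m}$, there is $\delta>0$ with the following property. For every $T>0$ there are deterministic multiples $t_j\to\infty$ of $T$ such that, almost surely, $h^f_{-t_j}(0,0)\le(v(\bar m)-\delta)t_j$ for all large $j$.*

*Proof.* (1) Fix $m'\in(m,\bar m)$. The function $f(y)-m'y$ is unbounded above. Hence there are $y_j\to\infty$ such that $y_j$ maximizes it on $[0,y_j]$, with maximum $d_j\ge0$. Put $t_j=\lceil y_j/\xi(m')\rceil$. Lemma 2.2(1) gives
$$h^f_{-t_j}(0,0)\ge d_j+v(m')t_j-o(t_j),$$
which proves the first inequality.

Choose $\theta>0$ with $\xi(m')-\theta>\xi(m)$. For large $j$, every $y\le(\xi(m')-\theta)t_j$ satisfies $f(y)\le d_j+m'y$. By Lemma 2.6, these points contribute at most $d_j+(v(m')-\delta)t_j+o(t_j)$ for some $\delta>0$. Thus all maximizers exceed $(\xi(m')-\theta)t_j$. Lemmas 2.7 and 2.1(2) give the second inequality.

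(2) There are $m'\in(m_*,\bar m)$ and $x_j\to\infty$ with $f\le m'x_j$ on $[0,x_j]$. Write $\xi=\xi(\bar m)$, and choose $\theta\in(0,\xi)$ so small that
$$m'':=m'\,\frac{\xi+\theta}{\xi-\theta}<\bar m.$$
Let $t_j$ be the largest multiple of $T$ with $(\xi+\theta)t_j\le x_j$.

If $|y-\xi t_j|\le\theta t_j$, then $f(y)\le m''y+O(1)$. By (2.7), these points contribute at most $v(m'')t_j+o(t_j)$. For the other points, take $\delta'=\delta(\bar m,\theta)$ from Lemma 2.6 and use $f(y)\le(\bar m+\delta')y+O(1)$. They contribute at most $(v(\bar m)-\delta')t_j+o(t_j)$. Any positive $\delta<\min\{\delta',v(\bar m)-v(m'')\}$ works. ∎

*Proof of Theorem 1.4.* Sufficiency follows from Theorem 1.3 and a time shift. Conversely, suppose $\operatorname{Rec}h^f(\cdot,t)\Rightarrow F$. We may assume $\bar m>m_*$.

*Step 1: a lower bound on the limit.* The set $\{\phi:\phi(x)\ge a\}$ is closed in the hypograph topology. By Lemma 4.1(1),
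$$\mathbb P(F(x)\ge a)\ge\mathbb P(H^m(x)\ge a),\qquad m\in Q\cap(m_*,\bar m). \tag{4.1}$$
Since $F(1)<\infty$, Lemma 2.3(2) forces $\bar m<\infty$.

*Step 2: growth at all late times.* Suppose $f\notin\mathcal D_{\bar m}$, and take $\delta$ from Lemma 4.1(2). Choose $m\in Q\cap(m_*,\bar m)$ and then $\eta\in(0,1/2)$ such that $3\eta<v(m)$ and
$$(1-2\eta)(v(m)-3\eta)-\eta\ge v(\bar m)-\delta/2.$$
By Lemmas 2.2 and 2.3(1), we can choose $T$ so large that, with $x=\xi(m)T$,
$$\mathbb P(H^m(x)\ge mx-\eta T)>1-\eta,\qquad \mathbb E[\mathcal L(0,0;0,T)_-]\le\eta T,$$
$$\inf_{|y-x|\le1}\mathbb P\big(\mathcal L(y,0;0,T)\ge v(m)T-mx-\eta T\big)\ge1-\eta.$$

The set $\{\phi:\sup_{(x-1,x+1)}\phi>a\}$ is open. By (4.1), for all large $t$ the maximum of $\operatorname{Rec}h^f(\cdot,t)$ on $[x-1,x+1]$ exceeds $mx-2\eta T$ with probability at least $1-\eta$. Its leftmost location is independent of $\mathcal L$ after time $t$. Therefore, for all $n\ge n_0$, the increment $\Delta_n=h^f(0,(n+1)T)-h^f(0,nT)$ satisfies
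$$\mathbb P\big(\Delta_n\ge(v(m)-3\eta)T\big)\ge1-2\eta.$$
Also $\Delta_n\ge\mathcal L(0,nT;0,(n+1)T)$. It follows that
$$\mathbb E[\Delta_n\wedge v(m)T]\ge(v(\bar m)-\delta/2)T.$$

*Step 3: contradiction.* The averages
$$\frac1{NT}\sum_{n=n_0}^{N-1}\big(\Delta_n\wedge v(m)T\big)$$
are bounded above by $v(m)$, and their means have lower limit at least $v(\bar m)-\delta/2$. They are also at most $(h^f(0,NT)-h^f(0,n_0T))/(NT)$. Along $NT=t_j$, Lemma 4.1(2) bounds this ratio by $v(\bar m)-\delta+o(1)$ in probability. This is a contradiction, so $f\in\mathcal D_{\bar m}$. ∎

### 4.3. Classification

**Proposition 4.2.** *Every stationary law $\nu$ is carried by $\bigcup_{m\ge m_*}\mathcal D_m$.*

*Proof.* Let $H\sim\nu$ be independent of $\mathcal L$ and of the fields $u^m$. Put $X_n=h^H(0,n)$. Its increments are stationary and are bounded below by the integrable variables $\mathcal L(0,n;0,n+1)$. By Birkhoff's theorem, $X_n/n\to V\in(-\infty,\infty]$ almost surely.

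*Step 1: the growth rate is finite.* Fix $m_*<m<m'$ in $Q$ and $T\in\mathbb N$. For $n>T$, write $h_n=h^H_{-n}$. Let $Z$, $Z^-$, and $Z^+$ be maximizers at time $-n$ for $h_n(0,0)$, $u^m(0,1)$, and $u^{m'}(0,-T)$, respectively. By Lemma 2.7, $Z^-\le Z^+$ for all large $n$. Thus $Z\ge Z^-$ or $Z\le Z^+$. Applying Lemma 2.1(1) to wall points gives, respectively,
$$h_n(0,1)-h_n(0,0)\ge u^m(0,1)\qquad\text{or}\qquad h_n(0,0)-h_n(0,-T)\le-u^{m'}(0,-T).$$
By stationarity, the two left sides have the laws of $X_1$ and $X_T$. Letting $n\to\infty$ gives, for every $K$,
$$\mathbb P\big(X_T>(v(m')+1)T\big)\le\mathbb P(X_1\ge K)+\mathbb P(u^m(0,1)<K)+\mathbb P\big(-u^{m'}(0,-T)>(v(m')+1)T\big).$$
The last term vanishes as $T\to\infty$, by (2.6). Hence
$$\mathbb P(V=\infty)\le\mathbb P(X_1\ge K)+\mathbb P(u^m(0,1)<K).$$
Now $u^m(0,1)\ge B^m(1/2)+\mathcal L(1/2,0;0,1)$, which tends to infinity in probability as $m\to\infty$, by Lemma 2.3(2). Letting $m\to\infty$ and then $K\to\infty$ shows that $V<\infty$ almost surely.

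*Step 2: the growth rate determines the basin.* By Fubini's theorem, for $\nu$-almost every $f$, the sequence $h^f(0,n)/n$ converges almost surely to a finite limit $V$. Fix such an $f$ with $\bar m>m_*$. Lemma 4.1(1) gives $V\ge v(m)$ almost surely for all $m\in Q\cap(m_*,\bar m)$. Therefore $\bar m<\infty$ and $V\ge v(\bar m)$. Lemma 4.1(2) with $T=1$ then forces $f\in\mathcal D_{\bar m}$. ∎

*Proof of Theorem 1.2.* The map $\boldsymbol m\mapsto\nu_{\boldsymbol m}$ is measurable, since by Theorem 1.3 it is the limit of the recentered evolution laws from the profiles $\lfloor m_iy\rfloor$. Mixtures of the $\nu_{\boldsymbol m}$ are jointly stationary.

Conversely, let $\boldsymbol H\sim\boldsymbol\nu$ be jointly stationary and independent of $\mathcal L$. By Proposition 4.2, each limit $m_i=\lim_x\sigma_{H_i}(x)$ exists and is finite almost surely. Let $\pi$ be the law of $(m_1,\dots,m_k)$. For bounded continuous $\Phi$, condition on $\boldsymbol H$ and apply Theorem 1.3:
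$$\int\Phi\,d\boldsymbol\nu=\mathbb E\,\Phi\big((\operatorname{Rec}h^{H_i}_{-t}(\cdot,0))_{i\le k}\big)\longrightarrow\int\!\!\int\Phi\,d\nu_{\boldsymbol m}\,\pi(d\boldsymbol m).$$
This is the required representation.

By Lemma 2.3(1), $\nu_{\boldsymbol m}$ is carried by $\prod_i\mathcal D_{m_i}$. These sets are disjoint, so $\pi$ is unique. Thus $\pi\mapsto\boldsymbol\nu$ is an affine bijection, and the extreme points correspond to point masses. ∎

## 5. KPZ universality

We identify the subsequential limits of the PNG Busemann profiles. A limit satisfies the variational formula as an inequality, and the exact mean growth turns it into an equality.

*Proof of Theorem 1.5.* All coordinates are tight by (1.2), and each proposed limiting profile is a measurable function of $\mathcal L^\rho$. It therefore suffices to treat one profile jointly with the field. By a time shift we may take $t_1=0$. Write $m=m_1$.

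Let $u_\varepsilon$ be the centered, rescaled PNG eternal solution with $g=e^{m\sqrt\varepsilon/2}$. For integers $n\ge0$, put
$$H_{\varepsilon,n}=\operatorname{Rec}u_\varepsilon(\cdot,-n),\qquad\Delta_{\varepsilon,n}=u_\varepsilon(0,0)-u_\varepsilon(0,-n).$$
Then $H_{\varepsilon,0}=B^m_{\varepsilon,0}$. By (2.5), $\mathbb E\Delta_{\varepsilon,n}\to v(m)n$. By (2.1), the negative parts of $\Delta_{\varepsilon,n}$ are uniformly integrable. In particular, these variables are tight.

Let $(\mathcal L^\rho,(H_n),(\Delta_n))$ be a joint subsequential limit. Each $H_n$ has law $\nu_m$ and is independent of $\mathcal L^\rho$ after time $-n$. Fatou's lemma and the prelimit variational formula give, for $n\ge1$,
$$\mathbb E\Delta_n\le v(m)n,\qquad\Delta_n+H_0(x)\ge h^{H_n}_{-n}(x,0).$$
By stationarity and Lemma 2.3, the right side of the second inequality has the finite mean $v(m)n+\mathbb EH^m(x)$. The left side has mean at most this value. Equality therefore holds almost surely at rational $x$, and everywhere by continuity. Hence
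$$H_0=\operatorname{Rec}h^{H_n}_{-n}(\cdot,0)\qquad\text{for every }n\ge1.$$

Fix a deterministic $f\in\mathcal D_m$, and let $H\sim\nu_m$ be independent of the entire landscape. Then
$$H_0-\operatorname{Rec}h^f_{-n}(\cdot,0)\ \overset{d}{=}\ \operatorname{Rec}h^H_{-n}(\cdot,0)-\operatorname{Rec}h^f_{-n}(\cdot,0).$$
The right side tends to zero locally uniformly, by Theorem 1.3. Since $\operatorname{Rec}h^f_{-n}(\cdot,0)\to B^m$, we conclude that $H_0=B^m$ almost surely. ∎
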